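\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Neither White Gravitational Noise nor a Classical Einstein Metric Can
Account for the Collapse of the Wavefunction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravity couples to every form of energy, so a gravitational law of collapse
should act on the electromagnetic field as well as on masses. We derive two
sharp lower bounds, at leading order in $G$, on the rate at which such a law
creates photon pairs in empty space. The first depends only on the noise in
the Newtonian potential. For the white-noise Di\'{o}si-Penrose dynamics it
requires a smearing length above $2.5\times10^{-7}$ m from the X-ray
background, and above $7\times10^{-4}$ m from the gamma-ray background. The
best laboratory limit is $4.9\times10^{-10}$ m, and the gamma-ray limit closes
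the range in which the model was considered useful. The second bound holds for
any strength, spatial correlation and memory of the noise. It shows that a
classical metric obeying Einstein's equations on average up to 10 keV would
exceed the observed X-ray background by more than seventeen orders of
magnitude.
\end{abstract}

The distinguishing property of gravity is its universality. It deflects light
as well as matter, and it does not discriminate between the rest mass of a
particle and the energy of a field. Indeed, most of the weight of an ordinary
body is the energy of fields and of motion confined in its nucleons. General
Relativity expresses these facts by coupling gravity to the total stress
tensor. Any new task that is assigned to gravity has to be carried out through
this coupling.

One such task is to solve the quantum measurement problem. The Schr\"{o}dinger
equation turns a microscopic superposition into a superposition of pointer
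positions, although one position is found in each trial. Di\'{o}si
\cite{Diosi} and Penrose \cite{Penrose} (D-P) suggested that gravity makes
such states unstable. In a related family of theories, the gravitational field
is a classical random variable that responds to quantum matter, and the
collapse accompanies this response \cite{TD,Opp}. Both proposals are usually
tested on slowly moving masses. \emph{If the agent of collapse is gravity,
however, it also acts on the electromagnetic field, even where that field is
in its vacuum state.}

We first recall the quantitative content of the D-P proposal, in units with
$\hbar=c=1$. A superposition of two mass densities with difference
$\Delta\mu$ is given the lifetime $\tau=1/\Delta E$, where
\begin{equation}
\Delta E=\frac{G}{2}\iint\frac{\Delta\mu(x)\,\Delta\mu(y)}{|x-y|}\,
d^{3}x\,d^{3}y . \label{DE}
\end{equation}
This lifetime follows from Di\'{o}si's equation for the density matrix,
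\begin{equation}
\dot{\rho}=-i[H,\rho]-\frac{G}{2}\iint
\frac{[\hat{\mu}(x),[\hat{\mu}(y),\rho]]}{|x-y|}\,d^{3}x\,d^{3}y .
\label{master}
\end{equation}
In both expressions the densities are smeared with a Gaussian of standard
deviation $R_{0}$, the only free parameter.

Unnikrishnan and Gillies \cite{UG} argued that electrodynamics refutes the
proposal. If two branches of a wavefunction attracted each other
gravitationally, the branches of an ion would also repel each other
electrically, with an unacceptably large force. That argument concerns
theories in which $\Delta E$ is a potential energy. In equation
(\ref{master}) it is only a decay rate. The commutator of $\hat{\mu}(y)$ with
a particle's momentum is a function of positions, and so commutes with
$\hat{\mu}(x)$. Hence the collapse term exerts no mean force, whatever the
charge, and the stochastic models survive the objection.

They have survived experiment as well. The noise makes atoms radiate
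\cite{Donadi}, and the best resulting limit, from XENONnT, is
$R_{0}>4.9\times10^{-10}$ m in our normalization \cite{XENON}. Requiring an
object of about ten microns to collapse before it can be perceived gives
$R_{0}\lesssim5\times10^{-4}$ m (Ref.~\cite{Figurato}, as quoted in
\cite{XENON}). The six orders of magnitude in between are not excluded by the
radiation experiments \cite{Curceanu}. For classical gravity, the least
possible force noise lies about five orders of magnitude in amplitude below
the sensitivity of LISA Pathfinder \cite{Braccini}, and the relativistic
theory has been found compatible with present data \cite{OS}.

The central result of this essay is that a different input from
electrodynamics closes both gaps. We will show that \emph{the noise in the
Newtonian potential fixes a minimum rate of photon creation in empty space,
and that for a classical metric Einstein's equations alone fix such a
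minimum}. Several ingredients are known. Weak gravitational fields create
pairs \cite{pairs}. Relativistic collapse models tend to heat the vacuum
without limit \cite{Pearle,Myrvold}. The diffuse gamma-ray background has been
used to bound the decay of the vacuum into ghosts and photons \cite{Cline}. A
classical field that responds to quantum matter obeys a trade-off between
decoherence and diffusion \cite{TD2,tradeoff}. Our contribution consists of
the two bounds, (\ref{first}) and (\ref{second}) below, and their
consequences.

Let us state the assumptions. We write the collapse law in its usual linear
form. Each history of the noise has an evolution operator $K$, taken in the
interaction picture. A state $\chi$ becomes $K\chi/\Vert K\chi\Vert$, and the
probability of the history is its reference probability multiplied by
$\Vert K\chi\Vert^{2}$. The reference average is denoted by $\mathbb{E}$, and
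$\mathbb{E}K^{\dagger}K=1$. We call the law \emph{gravitational} if the noise
couples to the total, conserved stress tensor:
\begin{equation}
K=1+\int a_{\mu\nu}T^{\mu\nu}\,d^{4}x+\cdots,\qquad
a_{\mu\nu}=r_{\mu\nu}+\tfrac{i}{2}h_{\mu\nu}. \label{K}
\end{equation}
The vacuum value of $T^{\mu\nu}$ is subtracted. The fields $r$ and $h$ are
real random fields of zero mean, counted as being of order $\sqrt{G}$, and the
dots denote higher orders. The term in $h$ is the ordinary coupling to the
metric $\eta_{\mu\nu}+h_{\mu\nu}$, with signature $(-+++)$. The term in $r$
changes the weights of the branches and so produces the collapse. We work to
leading order in perturbation theory, as the laboratory analyses do.

We take the statistics to be homogeneous in space and time, as they are in
(\ref{master}), and describe them in the cosmic rest frame. They need not be
Gaussian or Markovian. For $p=(\omega,\vec{q})$ we put $s=\omega^{2}-q^{2}$
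and $\tilde{u}(p)=\int e^{i\omega t-i\vec{q}\cdot\vec{x}}u\,d^{4}x$. Spectra
are defined by
\begin{equation}
\mathbb{E}\,\tilde{u}(p)\tilde{v}(p^{\prime})^{\ast}
=(2\pi)^{4}\delta^{4}(p-p^{\prime})\,S_{uv}(p),\qquad S_{u}=S_{uu}.
\end{equation}
They form a positive matrix, so that $|S_{uv}|^{2}\leq S_{u}S_{v}$.

Because $T^{\mu\nu}$ is conserved, we may add
$p_{\mu}\xi_{\nu}+p_{\nu}\xi_{\mu}$ to $\tilde{a}_{\mu\nu}$. With $\vec{q}$
along the $z$ axis, we choose $\xi_{z}$ and $\xi_{0}$ so that
\begin{equation}
\tilde{a}_{0z}=0,\qquad
\tilde{a}_{zz}=\tfrac{1}{2}(\tilde{a}_{xx}+\tilde{a}_{yy})\equiv-\tilde{\Psi},
\qquad\tilde{a}_{00}\equiv-\tilde{\Phi}. \label{gauge}
\end{equation}
This is the Newtonian gauge, and it defines the two potentials uniquely
\cite{Bardeen}. Heavy masses at rest feel only $\Phi$. On a branch with
unsmeared density $\mu_{j}$, the operator $K$ is the number
$K_{j}=1-\int\Phi\mu_{j}\,d^{4}x+\cdots$. Since $\mathbb{E}|K_{j}|^{2}=1$, we
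have $\operatorname{Re}\mathbb{E}K_{1}K_{2}^{\ast}
=1-\frac{1}{2}\mathbb{E}|K_{1}-K_{2}|^{2}$. For white noise, meaning that
$S_{\Phi}$ is independent of $\omega$, coherence therefore decays at the rate
\begin{equation}
\frac{1}{\tau}=\frac{1}{2}\int\frac{d^{3}q}{(2\pi)^{3}}\,
S_{\Phi}(\vec{q})\,|\Delta\tilde{\mu}(\vec{q})|^{2}. \label{tau}
\end{equation}
This reproduces (\ref{DE}) when
\begin{equation}
S_{\Phi}=\frac{4\pi G}{q^{2}}\,e^{-q^{2}R_{0}^{2}}. \label{DP}
\end{equation}
\emph{We allow every gravitational law with this spectrum as a version of the
D-P dynamics.} The other components of $a_{\mu\nu}$, and their correlations
with $\Phi$, remain arbitrary.

We can now calculate the input from electrodynamics. By (\ref{K}), the
amplitude to create two photons of total momentum $p$ from the vacuum is
$\tilde{a}_{\mu\nu}(p)\,t^{\mu\nu}$, where
$t^{\mu\nu}=\langle\gamma\gamma|T^{\mu\nu}(0)|0\rangle$. The omitted terms in
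$K$ do not enter the probability at this order. Here $\omega>q$, and in the
rest frame of $p$ conservation leaves only the spatial components $t_{ij}$. In
that frame the photons have energy $\sqrt{s}/2$, directions $\pm n$ and linear
polarizations $\epsilon,\epsilon^{\prime}$. With covariantly normalized
states, the Maxwell stress
$-E_{i}E_{j}-B_{i}B_{j}+\frac{1}{2}\delta_{ij}(E^{2}+B^{2})$ gives
\begin{equation}
t_{ij}=\frac{s}{4}\left[\epsilon_{i}\epsilon_{j}^{\prime}
-(n\times\epsilon)_{i}(n\times\epsilon^{\prime})_{j}
+(i\leftrightarrow j)\right].
\end{equation}
This tensor is traceless, and $\sum_{ij}t_{ij}^{2}=s^{2}/2$ for each of the
four polarization states. The phase space of two identical massless particles
is $1/16\pi$, so the total weight is $s^{2}/8\pi$. By rotational invariance it
is shared equally, without cross terms, among the five components in a real
orthonormal basis of symmetric traceless tensors. We label these components by
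$A=1,\ldots,5$.

A trace appears at one loop, through the trace anomaly. We use the known
amplitude \cite{anomaly}. It vanishes for crossed polarizations, and for each
of the two parallel ones it has magnitude $\alpha s|f(s)|/3\pi$, where
$\alpha$ is the fine structure constant and
\begin{equation}
f(s)=1-3\int_{0}^{1}dx\int_{0}^{1-x}dy\,
\frac{1-4xy}{1-xys/m_{e}^{2}-i0}.
\end{equation}
We have $f(0)=0$ and $f(\infty)=1$. Since $1-4xy\geq0$, the terms of the power
series of $f$ all have the same sign, and the first gives
$|f|\geq7s/120m_{e}^{2}$ for $0<s\leq4m_{e}^{2}$. The trace of $t_{ij}$
multiplies $\frac{1}{3}\operatorname{tr}\tilde{a}$, where the trace is over
the three spatial directions of the rest frame. It does not interfere with the
traceless part after the sum over final states. The number of pairs created
per unit volume and time is thus, to lowest order in $\alpha$ in each term,
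\begin{equation}
d\Gamma=\left[\frac{s^{2}}{40\pi}\sum_{A=1}^{5}S_{a_{A}}
+\frac{\alpha^{2}s^{2}|f|^{2}}{648\pi^{3}}\,S_{\operatorname{tr}a}\right]
\frac{d^{4}p}{(2\pi)^{4}},\qquad\omega>q. \label{rate}
\end{equation}

One might hope to cancel this emission by adjusting the components that slow
masses do not feel. The choice $\Psi=-\Phi$, for example, is conformally flat
and invisible to the free Maxwell field. The anomaly defeats every such
attempt. \emph{For every gravitational law,}
\begin{equation}
d\Gamma\geq\zeta\,\frac{q^{4}S_{\Phi}(p)}{60\pi}\,\frac{d^{4}p}{(2\pi)^{4}},
\qquad\zeta=\frac{9s^{2}}{(3s+q^{2})^{2}+q^{4}/b},\qquad
b=\frac{5\alpha^{2}|f|^{2}}{54\pi^{2}}. \label{first}
\end{equation}
To prove this, take as axes $1,2,3$ of the rest frame the $x$ and $y$
directions and the unit vector $(q,0,0,\omega)/\sqrt{s}$. From (\ref{gauge}),
$\tilde{a}_{33}=-(q^{2}\tilde{\Phi}+\omega^{2}\tilde{\Psi})/s$ and
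$\tilde{a}_{11}+\tilde{a}_{22}=-2\tilde{\Psi}$. Define
\begin{equation}
\tilde{X}=q^{2}(\tilde{\Phi}+\tilde{\Psi}),\qquad
\tilde{Y}=\tilde{X}+3s\tilde{\Psi}.
\end{equation}
The component of $\tilde{a}$ along $\operatorname{diag}(-1,-1,2)/\sqrt{6}$ is
then $-\sqrt{2/3}\,\tilde{X}/s$, and the trace is $-\tilde{Y}/s$. Dropping the
other four components, which contribute nonnegative terms, we see that the
bracket in (\ref{rate}) is at least $(S_{X}+bS_{Y})/60\pi$. Now
\begin{equation}
3sq^{2}\tilde{\Phi}=(3s+q^{2})\tilde{X}-q^{2}\tilde{Y},
\end{equation}
so the Cauchy-Schwarz inequality gives
\begin{equation}
9s^{2}q^{4}S_{\Phi}\leq\left[(3s+q^{2})^{2}+q^{4}/b\right](S_{X}+bS_{Y}).
\end{equation}
This proves (\ref{first}). Equality holds when the four dropped components
vanish and $b(3s+q^{2})\tilde{Y}=-q^{2}\tilde{X}$, so the coefficient is the
best possible.

The factor $\zeta$ tends to one as $\omega\rightarrow\infty$ at fixed $q$.
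\emph{Any nonzero white noise in $\Phi$ therefore heats the vacuum at an
infinite rate, however strongly it is smeared in space.} We will not rely on
this divergence, since two finite bands suffice. For $\omega$ between 120 and
126 keV we have $b>5\times10^{-12}$, and hence $\zeta>0.99$ for $q<10$ eV. For
$\omega$ between 1.16 and 1.73 TeV we have $\zeta>0.99$ for $q<1$ MeV. Heavier
charged particles modify the value $f\approx1$ in the second band, but only
$|f|>10^{-8}$ is needed there. We set $\zeta=1$ in these ranges.

Each photon has an energy within $q/2$ of $\omega/2$, a negligible spread in
both bands. Let $J(\nu)$ be the number of photons created per unit volume,
time and photon energy $\nu$. In our units it is an inverse volume, and
$G=2.61\times10^{-70}$ m$^{2}$. The pairs under consideration contribute
$4\,d\Gamma/d\omega$, evaluated at $\omega=2\nu$. Thus
\begin{equation}
J(\nu)\geq\frac{1}{30\pi^{2}}\int\frac{d^{3}q}{(2\pi)^{3}}\,
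q^{4}S_{\Phi}(2\nu,\vec{q}), \label{J}
\end{equation}
with the integral over the stated range of $q$. For the D-P spectrum, with
$1/R_{0}$ well inside that range, this is
\begin{equation}
J(\nu)\geq\frac{G}{40\pi^{5/2}R_{0}^{5}}. \label{JDP}
\end{equation}

This emissivity is very small, but the emitter is all of space. We count only
the region out to redshift $0.05$, a distance of about 200 Mpc. Expansion and
absorption together remove less than half of its photons at the energies we
use \cite{EBL}. The intensity $I$ at the Earth, in photons per unit area, time
and solid angle, therefore satisfies
\begin{equation}
\frac{dI}{d\nu}\geq\frac{DJ}{4\pi},\qquad
D=100\text{ Mpc}=3.09\times10^{24}\text{ m},
\end{equation}
where $J$ is the least emissivity between $\nu$ and $1.05\nu$.

The X-ray background measured between 3 and 60 keV is \cite{Gruber}
\begin{equation}
\nu\frac{dI}{d\nu}=7.877\left(\frac{\nu}{\text{keV}}\right)^{-0.29}
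e^{-\nu/41.13\,\text{keV}}\ \text{cm}^{-2}\,\text{s}^{-1}\,\text{sr}^{-1}.
\label{CXB}
\end{equation}
At 60 keV this is $0.56$, and we allow $0.7$. The isotropic gamma-ray
background measured by Fermi-LAT has intensity $7.2\times10^{-6}$
cm$^{-2}$s$^{-1}$sr$^{-1}$ above 100 MeV, spectral index $2.32$ and an
exponential cutoff at 279 GeV \cite{Fermi}. This amounts to about
$3\times10^{-12}$ cm$^{-2}$s$^{-1}$sr$^{-1}$ between 580 and 820 GeV, the top
of the measured range, and we allow $10^{-11}$. Attributing all of these
photons to collapse, we obtain
\begin{equation}
J<3.2\times10^{-40}\text{ m}^{-3}\ \text{(X-rays)},\qquad
J<1.2\times10^{-57}\text{ m}^{-3}\ \text{(gamma rays)}. \label{sky}
\end{equation}
Comparison with (\ref{JDP}) gives
\begin{equation}
R_{0}>2.5\times10^{-7}\text{ m}\ \text{(X-rays)},\qquad
R_{0}>7\times10^{-4}\text{ m}\ \text{(gamma rays)}. \label{R0}
\end{equation}
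All smaller lengths are excluded, because reducing $R_{0}$ increases
(\ref{DP}) at every $q$. These are direct comparisons of fluxes, without
background subtraction. An error of a factor of ten in a flux would change
$R_{0}$ by a factor of $1.6$.

The X-ray limit uses only noise frequencies within the 1--140 keV band of
XENONnT, and improves on that experiment by a factor of 500. The gamma-ray
limit takes the noise to be white up to 2 TeV, as it is in the Markovian
model, and improves on it by a factor above $10^{6}$. \emph{For white noise
with a universal coupling, no value of $R_{0}$ is left in the range
$R_{0}\lesssim5\times10^{-4}$ m needed for effective collapse.} A limit
remains even for exponentially correlated noise, for which (\ref{DP}) is
multiplied by $\Omega^{2}/(\Omega^{2}+\omega^{2})$. The commonly considered
value $\Omega=10^{12}$ s$^{-1}$ suppresses the laboratory X-ray signal by more
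than twelve orders of magnitude. With $\omega<2.7\times10^{27}$ s$^{-1}$ in
the upper band, the gamma rays still require $R_{0}>5\times10^{-10}$ m.

The criterion for effective collapse is partly conventional, and one could
also change the spatial kernel. It is therefore useful to bound the collapse
time directly. Take any white spectrum $S_{\Phi}(\vec{q})$ confined to $q<1$
MeV, that is, to lengths above $2\times10^{-13}$ m. Consider an isolated
apparatus of mass $M$ whose two branches lie within a distance $L$ of their
common centre of mass. The monopole and dipole moments of $\Delta\mu$ vanish,
so $|e^{-iy}-1+iy|\leq y^{2}/2$ gives $|\Delta\tilde{\mu}|\leq Mq^{2}L^{2}$.
Equations (\ref{tau}) and (\ref{J}) now contain the same integral. Restoring
$\hbar$ and $c$,
\begin{equation}
\frac{1}{\tau}\leq\frac{15\pi^{2}c^{3}}{\hbar^{2}}\,M^{2}L^{4}J .
\end{equation}
\emph{This bound contains no parameter of the collapse model.} For a body with
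the density of water and $L=10$ microns, the gamma-ray limit gives
$\tau>10^{4}$ s for every such superposition. The D-P estimate
$\hbar L/GM^{2}$ is about $10^{-6}$ s.

So far the spectrum of the noise has been given, and one could respond by
suppressing its high frequencies. We now show that this freedom is absent when
$h$ is a classical metric generated by matter. In the rest frame of $p$, the
traceless components of the linearized Einstein tensor are
$\mathcal{G}_{A}=\frac{1}{2}\ddot{h}_{A}$. They are gauge invariant.
Einstein's equations for the mean field, in any state of matter, thus imply
\begin{equation}
\langle\tilde{h}_{A}(p)\rangle=-\frac{16\pi G}{s}\,F(p)\,
\langle\tilde{T}_{A}(p)\rangle\label{Einstein}
\end{equation}
with $F=1$. We keep a complex form factor $F$ to allow for smearing, delay and
dissipation. \emph{Every gravitational law that satisfies (\ref{Einstein}) on
a set of timelike momenta creates pairs there at the rate}
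\begin{equation}
d\Gamma\geq Gs\,\bigl(|F|+\operatorname{Im}F\bigr)\,\frac{d^{4}p}{(2\pi)^{4}},
\label{second}
\end{equation}
\emph{whatever the strength, spatial correlation or memory of its noise.}

The reason is that the classical field depends on the quantum state only
through the probabilities of its histories. By (\ref{K}),
$\Vert K\chi\Vert^{2}=1+2\int r_{\mu\nu}\langle T^{\mu\nu}\rangle d^{4}x
+\cdots$. The mean metric is therefore
\begin{equation}
\langle h_{\rho\sigma}(x)\rangle
=\mathbb{E}\bigl[h_{\rho\sigma}(x)\Vert K\chi\Vert^{2}\bigr]
=2\int\mathbb{E}\bigl[h_{\rho\sigma}(x)\,r_{\mu\nu}(y)\bigr]
\langle T^{\mu\nu}(y)\rangle\,d^{4}y .
\end{equation}
Its Fourier transform must agree with (\ref{Einstein}) for every $\chi$. By
polarization, the two must also agree as matrix elements between the vacuum
and any two-photon state. Choose the two-photon state of momentum $p$ that
$T_{A}$ creates from the vacuum. By the orthogonality used in (\ref{rate}),
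only $T_{A}$ has a nonzero matrix element. Hence, for each $A$,
\begin{equation}
S_{h_{A}r_{A}}=-\frac{8\pi G}{s}\,F . \label{cross}
\end{equation}
Next, $a=r+ih/2$ gives
\begin{equation}
S_{a_{A}}=S_{r_{A}}+\tfrac{1}{4}S_{h_{A}}-\operatorname{Im}S_{h_{A}r_{A}}.
\end{equation}
The sum of the first two terms is at least $\sqrt{S_{r_{A}}S_{h_{A}}}$, which
is at least $|S_{h_{A}r_{A}}|$. Therefore
\begin{equation}
S_{a_{A}}\geq\frac{8\pi G}{s}\bigl(|F|+\operatorname{Im}F\bigr).
\end{equation}
Inserting the five components in (\ref{rate}) proves (\ref{second}). Equality
holds for $S_{r_{A}}=4\pi G|F|/s$, $\tilde{h}_{A}=-2(F/|F|)\tilde{r}_{A}$ and
no trace noise. The minimization is the least-decoherence argument of
Ref.~\cite{TD2}, applied at each frequency. Quantized gravity is not subject
to it, because graviton exchange off the light cone is not carried by a
classical random field.

The linearized postquantum theory \cite{OS} provides a check. Its probability
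weight for these components is
$\exp[-\frac{\kappa}{2}\int(\mathcal{G}_{A}-8\pi GT_{A})^{2}]$, with a free
constant $\kappa$. This gives $S_{h_{A}}=4/\kappa s^{2}$ and
$\tilde{r}_{A}=-2\pi G\kappa s\tilde{h}_{A}$, in agreement with (\ref{cross})
for $F=1$. No choice of $\kappa$ brings the emission below (\ref{second}).

For $F=1$, integration of (\ref{second}) over $q<\omega$ gives
\begin{equation}
\frac{d\Gamma}{d\omega}\geq\frac{G\omega^{5}}{30\pi^{3}}.
\end{equation}
Suppose only that the mean Einstein equations hold for $\omega$ between 7 and
10 keV. Every cubic metre of space then creates at least $0.2$ pairs per
second in this band. Each pair contains a photon with energy between
$\omega/2$ and $\omega$. The intensity at the Earth between 3 and 10 keV is at
least $D\Gamma/4\pi>4\times10^{22}$ m$^{-2}$s$^{-1}$sr$^{-1}$. The observed
value, from (\ref{CXB}), is below $10^{5}$ in the same units. \emph{A
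classical metric obeying Einstein's equations on average would make the X-ray
sky too bright by more than seventeen orders of magnitude.}

Spatial smearing is no remedy. With $F=e^{-q^{2}R_{0}^{2}}$ and
$\nu R_{0}\gg1$, equation (\ref{second}) gives
\begin{equation}
J(\nu)\geq\frac{G\nu^{2}}{\pi^{5/2}R_{0}^{3}}.
\end{equation}
The limits (\ref{sky}) then require $R_{0}>1.6$ mm from X-rays and
$R_{0}>4\times10^{7}$ m from gamma rays. The second length exceeds the
diameter of the Earth, whereas force measurements confine the smearing to the
millimetre scale or below \cite{Braccini}.

Nor does a Lorentz-invariant form factor help, if it is retarded and bounded.
By this we mean that $F$ depends only on $s$ in the forward cone, and that at
$q=0$ it extends to a bounded analytic function on
$\operatorname{Im}\omega>0$, with $F(-\omega)=F(\omega)^{\ast}$ on the real
axis. Suppose that $|F|+\operatorname{Im}F$ vanishes for almost all
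$\omega>0$. Then $\operatorname{Re}F$ vanishes almost everywhere on the real
axis, and hence throughout the half-plane by Poisson's formula. Thus $F$ is an
imaginary constant, which the symmetry forces to be zero. For any other $F$,
the right side of (\ref{second}) is positive on a set of values of $s$ of
positive measure. Each hyperboloid of fixed $s$ has infinite invariant volume,
so the total rate diverges. This last step is familiar from
Refs.~\cite{Pearle,Myrvold}, but here only the mean field equation has to be
Lorentz invariant. The noise may have both memory and a preferred frame.

These results do not establish the unrestricted claim of Ref.~\cite{UG} that
gravity has no role in collapse. Penrose's lifetime, taken without any
dynamics, predicts no radiation and is not tested here. Laws that couple only
to particle number are outside (\ref{K}), at the price of giving up the
universality of gravity. Laws with rare, strong jumps, which have no
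weak-field expansion, are also outside it. Within (\ref{K}), one can suppress
the noise steeply at timelike momenta of high frequency. For a classical
metric, (\ref{second}) shows that the mean field equations must then be
changed too, and a bounded retarded change must single out a frame.

In summary, a collapse law that couples as gravity does creates photons at a
rate with two sharp lower bounds. The first, combined with the observed
diffuse backgrounds, excludes the white-noise Di\'{o}si-Penrose dynamics over
the whole range of smearing lengths considered useful. The second excludes a
classical metric that obeys Einstein's equations on average at X-ray
frequencies, for any noise spectrum. Both conclusions follow from observations
that have already been made.

\begin{thebibliography}{99}

\bibitem{Diosi} L. Di\'{o}si, Phys. Lett. A \textbf{120}, 377 (1987); Phys.
Rev. A \textbf{40}, 1165 (1989).

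\bibitem{Penrose} R. Penrose, Gen. Rel. Grav. \textbf{28}, 581 (1996).

\bibitem{TD} A. Tilloy and L. Di\'{o}si, Phys. Rev. D \textbf{93}, 024026
(2016).

\bibitem{Opp} J. Oppenheim, Phys. Rev. X \textbf{13}, 041040 (2023).

\bibitem{UG} C. S. Unnikrishnan and G. T. Gillies, \emph{Gravity cannot cure
quantum mechanics of its malady of the collapse of the wavefunction},
arXiv:2105.15146.

\bibitem{Donadi} S. Donadi et al., Nature Physics \textbf{17}, 74 (2021).

\bibitem{XENON} E. Aprile et al. (XENON Collaboration), \emph{Challenging
spontaneous quantum collapse with XENONnT}, arXiv:2506.05507.

\bibitem{Figurato} L. Figurato et al., New J. Phys. \textbf{26}, 113004
(2024).

\bibitem{Curceanu} C. Curceanu, N. Bortolotti, L. Di\'{o}si, S. Manti and K.
Piscicchia, arXiv:2610.35608.

\bibitem{Braccini} L. Braccini, E. Panella, A. Serafini, S. Bose and J.
Oppenheim, arXiv:2611.38148.

\bibitem{OS} J. Oppenheim and M. Sajjad, arXiv:2605.05375.

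\bibitem{pairs} Ya. B. Zel'dovich and A. A. Starobinsky, JETP Lett.
\textbf{26}, 252 (1977); A. Campos and E. Verdaguer, Phys. Rev. D \textbf{45},
4428 (1992).

\bibitem{Pearle} P. Pearle, Phys. Rev. A \textbf{59}, 80 (1999).

\bibitem{Myrvold} W. C. Myrvold, Phys. Rev. A \textbf{96}, 062116 (2017).

\bibitem{Cline} J. M. Cline, S. Jeon and G. D. Moore, Phys. Rev. D
\textbf{70}, 043543 (2004).

\bibitem{TD2} A. Tilloy and L. Di\'{o}si, Phys. Rev. D \textbf{96}, 104045
(2017).

\bibitem{tradeoff} J. Oppenheim, C. Sparaciari, B. \v{S}oda and Z.
Weller-Davies, Nature Commun. \textbf{14}, 7910 (2023).

\bibitem{Bardeen} J. M. Bardeen, Phys. Rev. D \textbf{22}, 1882 (1980).

\bibitem{anomaly} F. A. Berends and R. Gastmans, Ann. Phys. \textbf{98}, 225
(1976); M. Giannotti and E. Mottola, Phys. Rev. D \textbf{79}, 045014 (2009).

\bibitem{EBL} A. Franceschini, G. Rodighiero and M. Vaccari, Astron.
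Astrophys. \textbf{487}, 837 (2008).

\bibitem{Gruber} D. E. Gruber, J. L. Matteson, L. E. Peterson and G. V. Jung,
Astrophys. J. \textbf{520}, 124 (1999).

\bibitem{Fermi} M. Ackermann et al., Astrophys. J. \textbf{799}, 86 (2015).

\end{thebibliography}

\end{document}
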